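\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Cyclicity of weak fixed points of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $2$-cyclicity of the family of real polynomial maps $-x+a_2x^2+\dots+a_dx^d$ is $d-2$ for every $d\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

In 1952 Bautin \cite{Bautin} determined how many limit cycles can be born from a focus or a center of a plane quadratic system. Cima, Gasull and Ma\~nosa \cite{CGM} posed the corresponding problem for the iteration of the real polynomials
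\[
f_a(x)=-x+a_2x^2+\dots+a_dx^d,\qquad a=(a_2,\dots,a_d).
\]
Here the role of limit cycles is played by the isolated orbits of minimal period two. Their points are zeros of
\[
\Delta_a(x):=f_a(f_a(x))-x=\sum_{n\ge3}c_n(a)x^n .
\]
For $a=0$ the map is an involution, which corresponds to a center. For $a\neq0$ the polynomial $\Delta_a$ is not zero, and since $f_a$ commutes with $f_a\circ f_a$ its first nonzero coefficient satisfies $-c_n=(-1)^nc_n$. Hence
\[
\Delta_a(x)=V_m(a)x^{2m+1}+\dots,\qquad V_m(a)\neq0,
\]
where the $V_j:=c_{2j+1}$ are the {\sl stability constants}. The origin is then called a {\sl weak fixed point of order} $m$. It is attracting if $V_m(a)<0$ and repelling if $V_m(a)>0$.

The {\sl $2$-cyclicity} $\cyc(a)$ is the least $N$ for which there is an $\varepsilon>0$ such that, for all $b\in\RR^{d-1}$ close enough to $a$, the map $f_b$ has at most $N$ isolated orbits of minimal period two in $(-\varepsilon,\varepsilon)$. The problem is to find
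\[
C(d):=\max_{a\in\RR^{d-1}}\cyc(a).
\]
It is shown in \cite{CGM} that $C(d)=d-2$ for $d\le4$, and that $C(d)\ge d-2$ for even $d$ and for odd $d\le 9$. That paper also contains weak fixed points of order $d-1$ for $d\equiv3 \bmod 4$. This suggests that $C(d)=d-2$ for all $d$, but the general upper bound given there is $\lfloor (d^2-1)/2\rfloor$.

We show here that $C(d)=d-2$ holds for every $d\ge2$.

The proof gives the cyclicity at every parameter. It equals $m-1$ at a weak fixed point of order $m$, and $d-2$ at $a=0$. The largest possible order is $d-1$. Up to a real rescaling of $x$ it is attained by exactly $2^{\lfloor d/2\rfloor-1}$ real maps. For all of them the origin is attracting if $d$ is even, and repelling if $d$ is odd.

The main difficulty is the lower bound. It calls for a nonzero {\sl real} solution of $V_1=\dots=V_{d-2}=0$ at which these equations have independent differentials. For even $d$ one can take $-x+x^d$. For small odd $d$ the equations are solved in \cite{CGM} by elimination, but the number of complex solutions grows exponentially with $d$. Parity does not decide the question either, since up to scaling this number is $2$ for $d=5$ and $16$ for $d=9$.

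We therefore describe the solutions without computing them. First we show that the Jacobian matrix of $V_1,\dots,V_m$ has full rank at every complex parameter of order $m$. By B\'ezout's Theorem there are then exactly $2^{d-1}$ complex parameters of order $d-1$ with a given value of $V_{d-1}$. Each of the corresponding maps has $d-1$ pairs of opposite parabolic basins at the origin, and exactly one basin of each pair contains a critical point. This allows $2^{d-1}$ patterns. We prove that the pattern determines the map. So every pattern occurs, and the patterns that are invariant under complex conjugation belong to real maps.

The tools come from holomorphic dynamics. The inequality $m\le d-1$ is an instance of Fatou's classical bound for the number of cycles of petals, see \cite[\S10]{Milnor}, and \cite{BHV} for a recent arithmetic approach to such multiplicities. The rank statement is a case of Epstein's transversality principle, and we prove it by his method of pushing forward quadratic differentials with multiple poles \cite{Epstein}. The uniqueness proof is the pull-back argument of Thurston and Sullivan, compare \cite{DH}. A general combinatorial theory of rational maps with parabolic cycles is due to Cui and Tan \cite{CuiTan}; counting allows us to do without its existence theorems.

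\section{The Proof}

\begin{notation}
We put $k=d-1$ and allow $a\in\CC^k$. The order of $a\ne0$ is the least $m$ with $V_m(a)\neq0$. For $t\in\CC^*$ we set $t\cdot a=(ta_2,t^2a_3,\dots,t^ka_d)$, so that
\begin{equation}\label{eScale}
f_{t\cdot a}(x)=f_a(tx)/t,\qquad V_j(t\cdot a)=t^{2j}V_j(a).
\end{equation}
For $c\in\CC^*$ we write
\[
X_c=\{a\in\CC^k \mid V_1(a)=\dots=V_{k-1}(a)=0,\ V_k(a)=c\}.
\]
\end{notation}

\begin{prop}\label{pRank}
If $a\in\CC^k\setminus\{0\}$ has order $m$, then $dV_1,\dots,dV_m$ are linearly independent at $a$.
\end{prop}

\begin{proof}
By \eqref{eScale} the form $dV_j$ takes the value $2jV_j(a)$ on the vector $(a_2,2a_3,\dots,ka_d)$. This is zero for $j<m$ and nonzero for $j=m$. It is therefore enough to treat $dV_1,\dots,dV_{m-1}$. Assume that these forms are dependent. We write $f=f_a$ and $e=\deg f\ge2$.

\smallskip
{\sl Step 1. Residues.} The function $y=(x-f(x))/2$ is a local coordinate at $0$ with $y'(0)=1$ and
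\begin{equation}\label{eY}
y\circ f=-y+O(x^{2m+1}).
\end{equation}
Let $v$ be a linear combination of $x^2,\dots,x^e$, and define the germ $\xi(y)=\sum_{n\ge2}\xi_ny^n$ by $\xi(y(x))=y'(x)v(x)/f'(x)$. The derivative of $f\circ f$ in the direction $v$ is
\[
v\circ f+(f'\circ f)\,v
=(f\circ f)'\Bigl(\frac{\xi(y\circ f)}{(y\circ f)'}+\frac{\xi(y)}{y'}\Bigr)
\equiv\frac{\xi(y)-\xi(-y)}{y'} \mod x^{2m+1}.
\]
So for $j<m$ the number $dV_j(v)$ equals $2\xi_{2j+1}$ plus a fixed linear combination of $\xi_3,\xi_5,\dots,\xi_{2j-1}$. Moreover
\[
\xi_{2j+1}=\Res_0\frac{(y')^2}{y^{2j+2}}\,\frac{v}{f'}\,dx .
\]
Our assumption thus gives $\beta_1,\dots,\beta_{m-1}$, not all zero, such that
\[
Q=(y')^2\sum_{j=0}^{m-1}\beta_jy^{-2j-2}
\]
satisfies $\Res_0(x^iQ/f')\,dx=0$ for $2\le i\le e$, whatever $\beta_0$ is. We choose $\beta_0$ so that this holds for $i=1$ too. The Laurent series of $Q/f'$ then has no terms $x^{-2},\dots,x^{-e-1}$. Let $A$ be the sum of its terms of degree at most $-e-2$, and put $q=Af'$. This Laurent polynomial satisfies
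\[
q=Q+O(x^{-1})=O(x^{-2m})\quad\text{at }0,\qquad q=O(x^{-3})\quad\text{at }\infty .
\]
It is not zero, because $Q$ has a pole of order at least $4$.

\smallskip
{\sl Step 2. Invariance.} Consider the rational function
\begin{equation}\label{ePush}
q_*(w)=\sum_{f(x)=w}\frac{q(x)}{f'(x)^2}=\sum_{f(x)=w}\frac{A(x)}{f'(x)}.
\end{equation}
It is the integral of $\frac1{2\pi i}A(x)\,dx/(f(x)-w)$ around the roots of $f(x)=w$, so it is holomorphic for $w\neq0$. Let $g$ be the local inverse of $f$ with $g(0)=0$. For the same reason $q_*-(q\circ g)(g')^2$ is holomorphic at $0$. By \eqref{eY} the difference $(Q\circ g)(g')^2-Q$ is bounded near $0$. Hence $q_*-q$ has at most a simple pole at $0$. At infinity each term of \eqref{ePush} is $O(|x|^{-2e-1})=O(|w|^{-2-1/e})$, so $q_*-q=o(w^{-2})$. It follows that $q_*=q$.

\smallskip
{\sl Step 3. Contradiction.} Let $M(w)\ge|q(w)|$ be the sum of the absolute values of the terms in \eqref{ePush}. For small $r$ let $D_r$ be the neighborhood $\{|y|<r\}$ of $0$. By \eqref{eY} we have $f(D_{r'})\subset D_r$ with $r'=r-Lr^{2m+1}$ and a constant $L$. The ring $D_r\setminus D_{r'}$ has area $O(r^{2m+2})$, and $|q|=O(r^{-2m})$ on it. A change of variables in the area integral gives
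\[
\int_{\CC\setminus D_r}M=\int_{\CC\setminus f^{-1}(D_r)}|q|
\le\int_{\CC\setminus D_{r'}}|q|=\int_{\CC\setminus D_r}|q|+O(r^2),
\]
and these integrals are finite. Letting $r\to0$ we get $M=|q|$. So for all but finitely many $w$ the $e\ge2$ terms of \eqref{ePush} are nonzero and have the same argument. The rational function $(q\circ f)(f')^2/q$ is therefore real and greater than $1$ outside a finite set, and so it is a constant greater than $1$. But its absolute value tends to $1$ as $x\to0$, since $f'(0)=-1$.
\end{proof}

\begin{cor}\label{cCount}
Every $a\neq0$ has order at most $k$, and $X_c$ consists of exactly $2^k$ points.
\end{cor}

\begin{proof}
The first claim holds because there are at most $k$ independent linear forms on $\CC^k$. It says that the weighted homogeneous map $V=(V_1,\dots,V_k)\colon\CC^k\to\CC^k$ vanishes only at $0$. So $V$ is finite. The substitution $a_{i+1}=b_i^{\,i}$ has degree $k!$ and turns $V_j$ into a form of degree $2j$. By B\'ezout's Theorem $V$ has degree $(2\cdot4\cdots2k)/k!=2^k$. By Proposition \ref{pRank} all points of the fiber $X_c$ are simple.
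\end{proof}

We now recall two known results.

\begin{thm}[Leau, Fatou]\label{tFatou}
Let $F(x)=x+cx^{n+1}+\dots$ be a polynomial with $n\ge1$ and $c\neq0$. To each of the $n$ numbers $\omega$ with $|\omega|=1$ and $c\omega^n<0$ belongs a bounded, simply connected component $U_\omega=F(U_\omega)$ of the Fatou set, its immediate basin. These components are distinct, and an orbit tends to $0$ from the direction $\omega$ if and only if it enters $U_\omega$. Furthermore there is an injective holomorphic map $\psi_\omega$ from $\HH=\{\re w>0\}$ to $U_\omega$ such that
\begin{enumerate}
\item $F(\psi_\omega(w))=\psi_\omega(w+1)$, and every orbit in $U_\omega$ meets $\psi_\omega(\HH)$,
\item $\psi_\omega(w)\sim\omega\,(n|c|w)^{-1/n}$ as $w\to\infty$ in $\{\re w\ge 1/4\}$,
\item $\psi_\omega(1)=F(p)$ for a critical point $p\in U_\omega$ of $F$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S10]{Milnor}. The map $\psi_\omega$ is the inverse of the Fatou coordinate on the maximal petal. The boundary of this petal contains a critical point, and the coordinate is normalized to vanish there.
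\end{proof}

\begin{thm}\label{tArea}
Let $f$ be a polynomial of degree at least two whose critical points all lie in the immediate basins of a parabolic fixed point. Then the orbit of almost every point of $\CC$ either tends to infinity or enters one of these basins.
\end{thm}

\begin{proof}
For points of the Fatou set this follows from Sullivan's Theorem \cite{Sullivan} and the classification of periodic components \cite[\S16]{Milnor}. The map is geometrically finite, so its Julia set has Hausdorff dimension less than two \cite{McMullen}.
\end{proof}

\begin{notation}\label{nPattern}
Let $a\in X_c$ and $f=f_a$. We apply Theorem \ref{tFatou} to $F=f\circ f$ with $n=2k$. The directions $\omega$ form $k$ pairs $\{\omega,-\omega\}$. A {\sl pattern} is a set containing exactly one direction from each pair. There are $2^k$ patterns.

Since $f$ commutes with $F$ and $f'(0)=-1$, it maps $U_\omega$ properly onto $U_{-\omega}$. As $U_\omega$ contains a critical point of $F$, the union $U_\omega\cup U_{-\omega}$ contains a critical point of $f$. But $f$ has at most $k$ critical points, counted with multiplicity. So $\deg f=d$, all critical points are simple, and each of the $k$ unions contains exactly one of them. Thus
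\[
S(a)=\{\omega\mid U_\omega\text{ contains a critical point $p_\omega$ of }f\}
\]
is a pattern. By the Riemann--Hurwitz formula, $f\colon U_\omega\to U_{-\omega}$ has degree two if $\omega\in S(a)$ and is biholomorphic otherwise.
\end{notation}

\begin{prop}\label{pPattern}
The map $a\mapsto S(a)$ is a bijection from $X_c$ to the set of patterns.
\end{prop}

\begin{proof}
By Corollary \ref{cCount} it suffices to prove injectivity. Let $f$ and $\tilde f$ belong to points of $X_c$ with the same pattern $S$. Objects attached to $\tilde f$ carry a tilde. For the basic properties of quasiconformal maps we refer to \cite{Ahlfors}.

\smallskip
{\sl Step 1. A conjugacy along the critical orbits.} For $\omega\in S$ we define injective holomorphic maps on $\HH$ by $\varphi_\omega=\psi_\omega$ and $\varphi_{-\omega}=(f|_{U_{-\omega}})^{-1}\circ\psi_\omega$. Since $p_\omega$ is the only critical point of $F$ in $U_\omega$, we have
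\begin{equation}\label{ePhi}
f(\varphi_{-\omega}(w))=\varphi_\omega(w),\qquad
f(\varphi_\omega(w))=\varphi_{-\omega}(w+1),\qquad
f(p_\omega)=\varphi_{-\omega}(1).
\end{equation}
By the second equation $\varphi_{-\omega}(w)$ is close to $0$ if $\re w$ is large. There it equals $g(\varphi_\omega(w))$, with $g$ the local inverse of $f$ at $0$. By analytic continuation this remains true for all large $|w|$ with $\re w\ge1/4$. Hence for all $2k$ directions
\begin{equation}\label{eAsym}
\varphi_\omega(w)\sim\omega\,(n|c|w)^{-1/n}\sim\tilde\varphi_\omega(w)
\qquad(w\to\infty,\ \re w\ge 1/4).
\end{equation}
Consider the sector $\Sigma=\{|\im w|\le\re w-1/2\}$ and the compact connected set
\[
K=\{0\}\cup\bigcup_\omega\varphi_\omega(\Sigma).
\]
By \eqref{ePhi} we have $f(K)\subset K$, all critical values of $f$ are interior points of $K$, and $K$ contains no critical point. We define a homeomorphism $h\colon K\to\tilde K$ by $h(0)=0$ and $h\circ\varphi_\omega=\tilde\varphi_\omega$. Then $h\circ f=\tilde f\circ h$ on $K$, and $h(x)/x\to1$ as $x\to0$.

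\smallskip
{\sl Step 2. The map $h$ extends to a quasiconformal homeomorphism $H_0$ of $\CC$ which is the identity near infinity.} Choose a bounded smooth function $\eta$ supported in $\{|\arg w|\le\pi/3,\ |w|\ge1\}$, equal to $1$ on $\{|\arg w|\le\pi/4,\ |w|\ge2\}$, and with gradient $O(1/|w|)$. For $R\ge1$ put
\[
u(\varphi_\omega(w))=\eta(w/R)\bigl(\tilde\varphi_\omega(w)-\varphi_\omega(w)\bigr),
\]
and $u=0$ outside the sets $\varphi_\omega(\HH)$. Then $u$ is continuous, has compact support, and is smooth on $\CC\setminus\{0\}$. In the sector $|\arg w|\le\pi/3$, \eqref{eAsym} and Cauchy's estimates show that $|\varphi_\omega'|$ is comparable to $|w|^{-1-1/n}$ for large $|w|$, while
\[
\tilde\varphi_\omega-\varphi_\omega=o(|w|^{-1/n}),\qquad
\tilde\varphi'_\omega-\varphi'_\omega=o(|w|^{-1-1/n}).
\]
So for large $R$ the function $u$ has Lipschitz constant at most $1/2$. Then $B(x)=x+u(x)$ is a quasiconformal homeomorphism of $\CC$ that agrees with $h$ on the sets $\varphi_\omega(\Sigma+2R)$.

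Let $\rho$ be the continuous function with $\rho(s)=s$ for $s\le1/4$ and $\rho(s)=s+2R$ for $s\ge1/2$ which is affine in between. Define
\[
\chi(\varphi_\omega(w))=\varphi_\omega\bigl(\rho(\re w)+i\im w\bigr),
\]
and let $\chi$ be the identity elsewhere. By \eqref{eAsym} this is a homeomorphism of $\CC$. It is quasiconformal on $\CC\setminus\{0\}$ and hence on $\CC$. On $\Sigma$ it acts as translation by $2R$, so $H_0=\tilde\chi^{-1}\circ B\circ\chi$ has the required properties.

\smallskip
{\sl Step 3. If a homeomorphism $H$ of $\CC$ extends $h$, then there is a homeomorphism $H'$ of $\CC$ extending $h$ with $\tilde f\circ H'=H\circ f$.} For $\omega\in S$ the arc $\gamma_\omega=\{0\}\cup\varphi_{-\omega}([1,\infty))$ joins $0$ to the critical value $f(p_\omega)$. These $k$ arcs meet only at $0$. Let $\ell_\omega$ be the loop that follows $\gamma_\omega$, encircles $f(p_\omega)$ and returns. These loops generate the fundamental group of the complement of the critical values.

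The fiber $f^{-1}(0)$ has $k+1$ points. The critical points are simple and have distinct images, so each $\ell_\omega$ acts on this fiber as a transposition. By \eqref{ePhi} the lift of $\gamma_\omega$ starting at $0$ runs along $\varphi_\omega((0,\infty))$. Its end point lies in $f^{-1}(U_{-\omega})$, hence in the component $U_\omega$ of this set. The only preimage of $f(p_\omega)$ in $U_\omega$ is $p_\omega$, so the lift ends at this critical point. Therefore $\ell_\omega$ exchanges $0$ with another point $z_\omega$ of the fiber. The monodromy is transitive, so the $k$ points $z_\omega$ are distinct.

The same holds for $\tilde f$ and the arcs $\tilde\gamma_\omega=H(\gamma_\omega)$. Thus the bijection $0\mapsto0$, $z_\omega\mapsto\tilde z_\omega$ identifies the monodromies of the branched coverings $H\circ f$ and $\tilde f$. This gives a homeomorphism $H'$ with $\tilde f\circ H'=H\circ f$ and $H'(0)=0$. On $K$ we have $\tilde f\circ H'=\tilde f\circ h$, and $\tilde f$ is locally injective at each point of $h(K)$. So the set where $H'=h$ is open and closed in $K$. It contains $0$ and therefore equals $K$.

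\smallskip
{\sl Step 4. The limit.} Starting from $H_0$ we obtain extensions $H_j$ of $h$ with $\tilde f\circ H_{j+1}=H_j\circ f$. They are quasiconformal with a common bound on the dilatation, since $f$ and $\tilde f$ are holomorphic. As they agree on $K$, a subsequence converges locally uniformly to a quasiconformal homeomorphism $H_\infty$ of $\CC$ extending $h$.

Let $\Omega$ be the union of the interior of $K$ and the exterior of a large disk. Then $f(\Omega)\subset\Omega$ and $H_0$ is holomorphic on $\Omega$. Hence $H_j$ is holomorphic on $f^{-j}(\Omega)$. These open sets increase, and their union has full measure by Theorems \ref{tFatou}(1) and \ref{tArea}. By Weyl's Lemma $H_\infty$ is holomorphic on $\CC$, hence affine. Since $h(x)/x\to1$ it is the identity. So $f=\tilde f$ on $K$, and the two polynomials are equal.
\end{proof}

\begin{cor}\label{cReal}
Let $c\neq0$ be real. If $(-1)^kc<0$ then $X_c$ has no real points. If $(-1)^kc>0$ then it has exactly $2^{\lfloor d/2\rfloor}$. Up to real scaling there are exactly $2^{\lfloor d/2\rfloor-1}$ real parameters of order $d-1$.
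\end{cor}

\begin{proof}
Complex conjugation preserves $X_c$, and $S(\bar a)=\overline{S(a)}$. By Proposition \ref{pPattern} the real points of $X_c$ correspond to the patterns with $\overline S=S$.

If $(-1)^kc<0$ then $\{i,-i\}$ is one of the pairs of directions, and no pattern is invariant. If $(-1)^kc>0$ this pair does not occur. The pair $\{1,-1\}$ then occurs exactly if $k$ is odd, and either of its elements may be chosen. The remaining pairs are exchanged two by two under conjugation, and the choice in one of two such pairs determines the choice in the other. This leaves $2^{\lceil k/2\rceil}=2^{\lfloor d/2\rfloor}$ patterns.

By \eqref{eScale} a real parameter of order $k$ is moved into $X_{(-1)^k}$ by a real scaling, unique up to sign. Scaling by $-1$ replaces $S$ by $-S\neq S$, which gives the last claim.
\end{proof}

\begin{example}
Let $d=5$, compare \cite{CGM}. If $a_2=0$, the equations $V_1=V_2=V_3=0$ force $a=0$, so we scale to $a_2=1$. Then $V_1=-2(a_3+1)$. For $a_3=-1$ we get $V_2=4-6a_4-2a_5$, and for $a_5=2-3a_4$ we get $V_3=-4a_4^2+36a_4-26$. The maps of order $4$ are therefore, up to scaling,
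\[
-x+x^2-x^3+\frac{9\pm\sqrt{55}}2\,x^4-\frac{23\pm3\sqrt{55}}2\,x^5 .
\]
Both are real, in agreement with Corollary \ref{cReal}.
\end{example}

\begin{thm}
Let $d\ge2$. If $a\in\RR^{d-1}\setminus\{0\}$ has order $m$, then $\cyc(a)=m-1$. Moreover
\[
C(d)=\cyc(0)=d-2 .
\]
\end{thm}

\begin{proof}
Let $a\neq0$ have order $m$. By Rouch\'e's Theorem there is a disk around $0$ in which $\Delta_b$ has $2m+1$ zeros, counted with multiplicity, for all $b$ near $a$. At least three of them are at $0$. So $\cyc(a)\le m-1$.

For the converse fix $\varepsilon>0$. By Proposition \ref{pRank} the real map $(V_1,\dots,V_{m-1})$ is a submersion, and hence open, on every sufficiently small open neighborhood $W$ of $a$. Choose $0<\varepsilon'<\varepsilon$ such that $f_b$ maps $(0,\varepsilon')$ into $(-\varepsilon,0)$ for all $b\in W$. We claim that for $j=m,m-1,\dots,1$ there are a parameter $b\in W$ of order $j$ and points $\varepsilon'>x_m>\dots>x_j>0$ such that the signs of $\Delta_b(x_m),\dots,\Delta_b(x_j)$ alternate and end with the sign of $V_j(b)$.

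For $j=m$ take $b=a$ and $x_m$ small. To pass from $j$ to $j-1$, move $b$ so that $V_1,\dots,V_{j-2}$ remain zero and $V_{j-1}$ takes the sign opposite to that of $V_j(b)$. By openness the move can be so small that the signs at $x_m,\dots,x_j$ persist. Then take $x_{j-1}$ small enough. This proves the claim.

For $j=1$ we obtain $m-1$ zeros of the nonzero polynomial $\Delta_b$ in $(0,\varepsilon')$. Their images under $f_b$ are negative, so they lie on $m-1$ different isolated orbits of period two in $(-\varepsilon,\varepsilon)$. Hence $\cyc(a)=m-1$. By Corollary \ref{cCount} this is at most $d-2$, and by Corollary \ref{cReal} it equals $d-2$ for some real $a^*$.

It remains to consider $a=0$. By compactness there is one $\varepsilon>0$ such that $f_a$ has at most $d-2$ orbits of period two in $(-\varepsilon,\varepsilon)$ whenever $\max|a_i|=1$. Every small $b\neq0$ has the form $t\cdot a$ with such an $a$ and $0<t\le1$. By \eqref{eScale} the orbits of $f_b$ in $(-\varepsilon,\varepsilon)$ correspond to those of $f_a$ in $(-t\varepsilon,t\varepsilon)$. The map $f_0$ has no isolated periodic orbits. So $\cyc(0)\le d-2$. Equality holds because the parameters $t\cdot a^*$ have cyclicity $d-2$ and tend to $0$ with $t$.
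\end{proof}

\end{document}
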